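\documentclass[aps,prd,amssymb,eqsecnum,nofootinbib,a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dr}{\partial_\rho}
\newcommand{\ds}{\partial_\star}
\newcommand{\cV}{{\cal V}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\sM}{{\sf M}}

\begin{document}

\title{Sharp stability criterion for a Schwarzschild black hole in torsion bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torsion bigravity propagates a massless spin-2 field and a spin-2 field of
mass $\kappa$, which couples to the Weyl tensor with strength $1+\eta$.
Stability of its Schwarzschild solution has been proved analytically for the
odd-parity dipole, and supported numerically in some other sectors. We treat
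every multipole $L\geq0$ and both parities analytically. A black hole of
radius $r_h$ is free of growing modes if and only if
$\kappa r_h\geq\sqrt{1+\eta}$. In this range the conserved energy of the
massive field is positive definite. When the inequality is strict, every
quasi-bound state is damped and there is no static linear hair. When it
fails, each large $L$ carries a regular odd-parity mode whose growth rate is
asymptotically proportional to $L$, with an explicit coefficient.
\end{abstract}

\maketitle

\section{Introduction and setting}\label{intro}

Torsion bigravity \cite{DN} is a generalized Einstein-Cartan theory. Its
variables are a metric $g_{\mu\nu}$, of signature $(-+++)$, and an
independent metric-compatible connection. If $F_{\mu\nu}$ is the Ricci tensor
of that connection and $F$ its trace, the Lagrangian is
\be\label{lag}
{\cal L}=\frac{\lambda}{1+\eta}R[g]+\frac{\eta\lambda}{1+\eta}F
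+\frac{\eta\lambda}{\kappa^2}\Big(F_{(\mu\nu)}F^{(\mu\nu)}-\frac13F^2\Big)
+c_{34}F_{[\mu\nu]}F^{[\mu\nu]},
\ee
with $\lambda,\eta,\kappa>0$. Every Ricci-flat metric with zero torsion is a
solution. Around such a solution, the massive excitation
$u_{\mu\nu}=F_{(1)\mu\nu}-\frac16g_{\mu\nu}F_{(1)}$ obeys the closed equation
\cite{NRR,N22}
\be\label{main}
2G^{(1)}_{\mu\nu}[u]+M_{\mu\nu}[u]=0,\qquad
M_{\mu\nu}[u]=\kappa^2(u_{\mu\nu}-g_{\mu\nu}u^\alpha{}_\alpha)
+s\,W_{\mu\alpha\nu\beta}u^{\alpha\beta},\qquad s\equiv1+\eta .
\ee
Here $G^{(1)}$ is the linearized Einstein tensor and $W$ is the background
Weyl tensor.

Nikiforova, Randjbar-Daemi and Rubakov \cite{NRR} showed that
Eq.~\eqref{main} has five degrees of freedom. They showed that none is a
ghost when the curvature is much smaller than $\kappa^2$, and left the
strong-field regime open. On Schwarzschild, Nikiforova \cite{N21} reduced the
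$L=0$ sector to a Zerilli-like equation (see also \cite{Spindel}). She found
that its coefficients are regular when $\kappa r_h>\sqrt{1+\eta}$, and
deduced stability of this sector from a numerical check that the potential
has no bound state. Static spherical hair was studied in \cite{ND}.

The closest earlier work is Ref.~\cite{N22}, which derived the radial
equations for $L\geq1$ and proved stability of the odd dipole. In the even
sector it computed a few quasi-bound frequencies for $L=1,2$, found them
damped, and took this as evidence of stability for all $L$. We know of no
later result on this question. The case $s=0$, which lies outside torsion
bigravity, describes bimetric gravity and the black string. It has a
spherical instability at small mass \cite{GL,BF,BCP}, so no stability proof
can be insensitive to the value of $\kappa r_h$.

By a \emph{mode} we mean a nonzero solution of Eq.~\eqref{main}, with one
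angular momentum $L$ and time dependence $e^{-i\omega t}$, that satisfies two
conditions. First, $e^{i\omega v}u_{\mu\nu}$ is smooth up to $r=r_h$ in
ingoing Eddington-Finkelstein coordinates $(v,r)$. Second, $u_{\mu\nu}$ and
its derivatives decay faster than any power of $r$. These are the quasi-bound
states of \cite{N22}. We prove the following statements.

\smallskip
I. \emph{Let $\kappa r_h\geq\sqrt{1+\eta}$. For every $L\geq0$ and both
parities, the conserved energy $E$ is positive definite on compactly
supported data that satisfy the constraints. There is no mode with
${\rm Im}\,\omega>0$.}

\smallskip
II. \emph{Let $\kappa r_h>\sqrt{1+\eta}$. Then every mode has
${\rm Im}\,\omega<0$. In particular there is no static mode. For each $L$,
smooth solutions with compactly supported data obey the time-independent
bound \eqref{bound}.}

\smallskip
III. \emph{Let $\kappa r_h<\sqrt{1+\eta}$. For every sufficiently large $L$
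there is an odd-parity mode with $\omega=i\sigma_L$, $\sigma_L>0$, and}
\be\label{Gamma}
\lim_{L\to\infty}\frac{\sigma_L}{L}=\Gamma,\qquad
\Gamma^2=\max_{r>r_h}\ \frac{2}{r^2}\Big(1-\frac{r_h}{r}\Big)
\frac{(1+\eta)r_h-\kappa^2r^3}{(1+\eta)r_h+2\kappa^2r^3}>0 .
\ee

IV. \emph{The metric perturbation is $2\eta\kappa^{-2}u_{\mu\nu}$ plus a
solution of the linearized vacuum Einstein equations. Hence the full theory
has a growing mode, other than a coordinate change, if and only if
$\kappa r_h<\sqrt{1+\eta}$.}

\smallskip
The inequality that was introduced in \cite{N21,N22} to keep denominators
from vanishing is therefore the exact stability threshold.

Our method is the Hamiltonian one of Moncrief \cite{Moncrief}, in the spirit
of the canonical energy of \cite{HW}. For the kinetic energy we adapt the
maximal-slicing argument of Prabhu and Wald \cite{PW} to a field without
gauge freedom. For the potential energy we solve the Hamiltonian constraint
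by a change of variables of the type used by Goh \cite{Goh}. We then add a
total derivative, as in the $S$-deformation of \cite{IK}. No step is
numerical.

Section~\ref{split} proves IV, given I and III. Section~\ref{energy}
constructs the energy and shows that its kinetic part is positive.
Section~\ref{RWZ} reduces each sector to unconstrained variables.
Sections~\ref{odd} and \ref{even} prove I--III in the odd and even sectors.
Three calculations are placed in appendices.

\section{Splitting off the massless spin-2 field}\label{split}

We use the following facts from \cite{NRR}. The antisymmetric part of
$F_{(1)\mu\nu}$ vanishes. The torsion perturbation is linear in the first
derivatives of $u_{\mu\nu}$. Equation \eqref{main} is the only condition that
the linearized theory imposes on $u_{\mu\nu}$.

To find the metric perturbation $g_{(1)}$, vary the vierbein in \eqref{lag}
at fixed spin connection. A symmetric variation changes the frame components
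of the Ricci tensor by
$\delta F_{ij}=-\frac12\delta g^{kl}F_{kilj}-\frac12\delta g_j{}^lF_{il}$,
where the indices of $\delta g_{\mu\nu}$ are raised with the metric. The
resulting equation linearizes to
\be
\frac{\lambda}{s}G^{(1)}_{\mu\nu}[g_{(1)}]
+\frac{\eta\lambda}{s}\Big(F_{(1)\mu\nu}-\frac12g_{\mu\nu}F_{(1)}\Big)
+\frac{\eta\lambda}{\kappa^2}W_{\mu\alpha\nu\beta}u^{\alpha\beta}=0 .
\ee
The bracket equals $u_{\mu\nu}-g_{\mu\nu}u^\alpha{}_\alpha$, so
$G^{(1)}[g_{(1)}]=-\eta\kappa^{-2}M[u]$. With Eq.~\eqref{main} this gives
\be\label{diag}
G^{(1)}_{\mu\nu}\big[\,g_{(1)}-2\eta\kappa^{-2}u\,\big]=0 .
\ee
This solves the sourced Einstein equation that was written schematically in
\cite{N22}. The flat-space form of the splitting is already visible in
\cite{NRR}. Growing modes of the linearized vacuum Einstein equations on
Schwarzschild are pure gauge \cite{RW,Zerilli,Moncrief,Wald}. Statement IV
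thus follows from I and III, and from now on we study only Eq.~\eqref{main}.

\section{Energy of the massive spin-2 perturbations}\label{energy}

\subsection{Notation}

We set $r_h=1$ and write the background as
$-N^2dt^2+d\rho^2+r^2\Omega_{IJ}dx^Idx^J$, with $N^2=f=1-1/r$. A dot denotes
$\partial_t$ and a prime $\partial_r$. We put $\dr=N\partial_r$ and
$\ds=f\partial_r$, the latter being the derivative along the tortoise
coordinate $r_\star$. Let $\epsilon=r^{-3}$, and let $H=2N/r$ be the mean
curvature of the spheres. Then
\be
H^2=\frac4{r^2}-4\epsilon,\qquad \dr H=3\epsilon-\frac2{r^2},\qquad
N'H=\epsilon .
\ee
The slices $t={\rm const}$ have metric $\gamma_{ij}$ and derivative $D_i$.
Their Ricci tensor is $R_{ij}=\epsilon\,{\rm diag}(-1,\frac12,\frac12)$ in an
orthonormal frame, and $D_iD_jN=NR_{ij}$. We write $\langle\cdot,\cdot\rangle$
for the $L^2$ product on a slice.

The parameters enter through three functions,
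\be
A=\kappa^2-s\epsilon,\qquad B=\kappa^2+\tfrac12s\epsilon,\qquad
C=\kappa^4-s(s-1)\epsilon^2 .
\ee
They satisfy $rA'=2(B-A)$ and $rB'=A-B$. The zeros of $A$ and $C$ are the
singular radii found in \cite{N22}. Except in Secs.~\ref{oddeq} and
\ref{unstable}, we assume $\kappa^2\geq s\geq1$. Then, for $r\geq1$,
\be\label{elem}
A\geq\kappa^2(1-\epsilon)\geq\kappa^2f,\qquad
1\leq B\leq\tfrac32\kappa^2,\qquad C\geq\kappa^4/s\geq\kappa^2,\qquad
H^2\leq\tfrac{16}{27}.
\ee

\subsection{Hamiltonian form}

Equation \eqref{main} follows from the quadratic part of $\int\!\sqrt{-g}\,R$,
minus $\frac14\int\!\sqrt{-g}\,u^{\mu\nu}M_{\mu\nu}$. With indices $a,b$ on
the $(t,r)$ plane and $I,J$ on the sphere,
\be\label{mass}
u^{\mu\nu}M_{\mu\nu}=A\big[u_{ab}u^{ab}-(u^a{}_a)^2\big]
+A\big[u_{IJ}u^{IJ}-(u^I{}_I)^2\big]
+2B\big[u_{aI}u^{aI}-u^a{}_a\,u^I{}_I\big].
\ee
Put $u_{tt}=-2N\nu$ and $u_{ti}=Nn_i$, and define
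\be
K_{ij}=\frac{\dot u_{ij}-2D_{(i}(Nn_{j)})}{2N},\qquad
p_{ij}=K_{ij}-\gamma_{ij}\,{\rm tr}K,\qquad
Z_{ij}=\kappa^2\gamma_{ij}+sR_{ij}={\rm diag}(A,B,B).
\ee
The Lagrangian is then $T-V+\langle\nu,\cC(u)\rangle$, where
\be
T=\int\!\sqrt\gamma\,N\Big(K_{ij}p^{ij}+\frac12Z^{ij}n_in_j\Big),\qquad
\cC(u)=D^iD^ju_{ij}-\Delta u^i{}_i+(Z-R)^{ij}u_{ij}.
\ee
The potential $V$ depends only on $u_{ij}$, and the energy is $E=T+V$.

To express $V$, write $u_{\rho\rho}=2\alpha$, $u_{\rho I}=\beta_I$ and
$u_{IJ}=\chi r^2\Omega_{IJ}+\hat u_{IJ}$, with $\hat u$ traceless. Regard
$u_{ij}$ as a perturbation of $\gamma_{ij}$. It changes the mean curvature of
the spheres by $h=\dr\chi-{\rm div}\beta-H\alpha$ and their scalar curvature
by $\delta R_q$. It also gives their second fundamental form a traceless part
$\Xi_{IJ}$. Appendix~\ref{appA} shows that
\begin{align}
V&=\int\!\sqrt\gamma\,N\Big[|\Xi|^2-\tfrac12h^2+2N'\alpha h-\alpha\,\delta R_q
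+\tfrac14A|\hat u|^2-\tfrac12A\chi^2+\tfrac12B|\beta|^2-2B\alpha\chi\Big],
\label{V}\\
\cC&=\delta R_q-2\dr h-3Hh+2(\dr H-\Delta_q+A)\alpha+2B\chi,\label{Cons}
\end{align}
where $\Delta_q$ is the Laplacian of the sphere of radius $r$.

Varying $\nu$ gives $\cC(u)=0$. Varying $n_i$ gives
$J^i\equiv D_jp^{ij}=-\frac12Z^{ij}n_j$. Thus $T$ becomes a quadratic form in
$p$,
\be
T(p)=\int\!\sqrt\gamma\,N\big[K_{ij}p^{ij}+2J^i(Z^{-1})_{ij}J^j\big],\qquad
K_{ij}=p_{ij}-\tfrac12\gamma_{ij}\,{\rm tr}\,p .
\ee
For a function $\tau$, define
\be
(p_\tau)_{ij}=D_iD_j\tau-\gamma_{ij}\Delta\tau+(Z-R)_{ij}\tau ,
\ee
so that $\langle p_\tau,u\rangle=\langle\tau,\cC(u)\rangle$. Denote the
bilinear forms associated with $T$ and $V$ by the same letters. The evolution
equations say that, for all compactly supported $\tilde p$ and $\tilde u$,
\be\label{weak}
\langle\tilde p,\dot u\rangle=2T(p,\tilde p),\qquad
\langle\dot p,\tilde u\rangle=-2V(u,\tilde u)+\langle p_\nu,\tilde u\rangle .
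\ee

\subsection{The kinetic energy is positive}

Both $R_{ij}$ and $Z_{ij}$ are divergence free, so
$J^i(p_\tau)=Z^{ij}D_j\tau$. Integration by parts, with
$D_iD_jN=NR_{ij}$, then gives
\be\label{Sig}
T(p,p_\tau)=\int\!\sqrt\gamma\,N\tau\,\Sigma(p),\qquad
\Sigma(p)\equiv Z^{ij}K_{ij}-D_iJ^i .
\ee
Since $\cC(\dot u)=0$, the choice $\tilde p=p_\tau$ in \eqref{weak} yields the
secondary constraint $\Sigma(p)=0$.

For $p_\tau$ itself,
$K_{ij}=D_iD_j\tau+(Z-R-\frac32\kappa^2\gamma)_{ij}\tau$, and all derivatives
of $\tau$ cancel in $\Sigma$. Using $R_{ij}R^{ij}=\frac32\epsilon^2$, we find
\be\label{Sigtau}
\Sigma(p_\tau)=\big[Z^{ij}(Z-R)_{ij}-\tfrac92\kappa^4\big]\tau
=-\tfrac32\,C\tau .
\ee

Now let $p$ have one value of $L$, compact support in $r>1$, and
$\Sigma(p)=0$. Solve
\be
(-2\Delta+3\kappa^2)\,\xi=-{\rm tr}\,p ,
\ee
with $\xi=0$ at $r=1$ and $\xi$ decaying exponentially. This is a positive
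Sturm-Liouville problem with coefficients smooth in $\rho\geq0$, so it has a
unique solution. The tensor $p+p_\xi$ is traceless and $Z>0$ for $r>1$.
Therefore $T(p+p_\xi)\geq\int\!\sqrt\gamma\,N|p+p_\xi|^2$.

Equation \eqref{Sig} also applies to $T(p_\xi,p_\xi)$, because each boundary
term at $r=1$ contains a factor $N$ or $\xi$. It gives
$T(p+p_\xi)=T(p)-\frac32\int\!\sqrt\gamma\,NC\xi^2$. Hence
\be\label{Tpos}
T(p)\ \geq\ \int\!\sqrt\gamma\,N\Big(|p+p_\xi|^2+\tfrac32C\xi^2\Big).
\ee
The kinetic energy is therefore positive definite.

\section{Regge-Wheeler-Zerilli decomposition and reduced equations}\label{RWZ}

Let $Y$ be a real spherical harmonic of unit norm, and put
\be
\Lambda=L(L+1),\qquad \mu=\Lambda-2,\qquad \ell=\Lambda/r^2,\qquad m=\mu/r^2 .
\ee
Let $Y_I=\partial_IY$, and let $Y_{IJ}$ be the traceless part of the Hessian
of $Y$ on the unit sphere. The odd harmonics are
$Y^{\rm o}_I=\varepsilon_I{}^JY_J$ and
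$Y^{\rm o}_{IJ}=\nabla_{(I}Y^{\rm o}_{J)}$. In both parities, the vector
harmonic has squared norm $\Lambda$ and the tensor harmonic has squared norm
$\Lambda\mu/2$. Tensor amplitudes are absent for $L\leq1$, and vector
amplitudes are absent for $L=0$. For complex fields, a quadratic expression
means the sum of its values on the real and imaginary parts.

\subsection{Odd sector: two wave equations}\label{oddeq}

This subsection holds for all $\kappa>0$. Put $u_{aI}=r^2w_aY^{\rm o}_I$ and
$u_{IJ}=2r^2GY^{\rm o}_{IJ}$. Then $\alpha=\chi=h=\delta R_q=0$, and
$T-V$ equals $\frac\Lambda2\int dr$ of
\be
r^4(\dot w_r-w_t')^2+\mu r^2\Big[\frac{(w_t-\dot G)^2}{f}-f(w_r-G')^2\Big]
+Br^4\Big[\frac{w_t^2}{f}-fw_r^2\Big]-\mu Ar^2G^2 .
\ee
As in \cite{GS}, introduce the scalar $Q=r^4(\dot w_r-w_t')$. Define
\be
\vartheta=\frac{m}{m+B},\qquad a_1=\frac{\mu r^2B}{m+B},\qquad
a_2=\frac1{r^4(m+B)} .
\ee
The equations for $w_a$ read
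\be\label{w}
w_t=\vartheta\dot G-a_2fQ',\qquad w_r=\vartheta G'-a_2\dot Q/f .
\ee
Inserting them into the equation for $G$ and into the definition of $Q$, we
obtain the equivalent system
\be\label{GQ}
\frac{a_1}{f}\ddot G-(a_1fG')'+\mu Ar^2G=\vartheta'\dot Q,\qquad
\frac{a_2}{f}\ddot Q-(a_2fQ')'+\frac{Q}{r^4}=-\vartheta'\dot G .
\ee
For $L=1$ only the second equation remains, and $\sqrt{a_2}\,Q$ is
proportional to the master variable of \cite{N22}. The energy is
$E=\frac\Lambda2\int{\cal E}\,dr$, where
\be\label{Eodd}
{\cal E}=a_1\Big(\frac{\dot G^2}{f}+fG'^2\Big)
+a_2\Big(\frac{\dot Q^2}{f}+fQ'^2\Big)+\mu Ar^2G^2+\frac{Q^2}{r^4},\qquad
\dot{\cal E}=2\big(a_1fG'\dot G+a_2fQ'\dot Q\big)' .
\ee

\subsection{Even sector: the potential energy}

We use the same letters for the radial amplitudes of $\alpha,\chi,h$, and put
\be
\beta_I=bY_I,\qquad \hat u_{IJ}=2r^2\Lambda^{-1}XY_{IJ},\qquad
\Xi_{IJ}=-r^2eY_{IJ}.
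\ee
Then $\delta R_q=m(\chi+X)$, and
\be\label{kin}
h=\dr\chi+\ell b-H\alpha,\qquad \dr X=\ell b-\Lambda e .
\ee
Define
\be
U=m+3\epsilon+A,\qquad \Phi=m+2B,\qquad \theta=m/\Phi,\qquad
\hat A=A\Big(1+\frac{H^2}{2U}\Big).
\ee
Since $m\geq-2/r^2$, Eq.~\eqref{elem} gives, for all $L$,
\be\label{UPhi}
U\geq1-\tfrac12H^2\geq\tfrac{19}{27},\qquad
\Phi=U+A+3(s-1)\epsilon\geq U+A .
\ee
The constraint \eqref{Cons} becomes $\Phi\chi+mX-2\dr h-3Hh+2U\alpha=0$.

Change variables according to
\be\label{newvar}
h=U\zeta,\qquad \chi=y+H\zeta,\qquad \alpha=\dr\zeta+\bar\alpha,\qquad
b=2\zeta+\bar b,\qquad e=\zeta/r^2+\bar e,
\ee
and put $\varphi=y+\theta X$. Because $2\dr U+3HU=H(\Phi+A)$, the constraint
becomes algebraic. Together with \eqref{kin} it reads
\be\label{solved}
2U\bar\alpha=HA\zeta-\Phi\varphi,\qquad
\dr y=(A-\ell)\zeta+H\bar\alpha-\ell\bar b,\qquad
\dr X=\ell(\zeta+\bar b)-\Lambda\bar e .
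\ee
The free functions are $(\zeta,y,X)$ for $L\geq2$ and $(\zeta,y)$ for $L=1$.
For $L=0$ only $y$ is free, and
$\hat A\zeta=\dr y+H\Phi y/(2U)$. In every case they determine $u_{ij}$
locally. Appendix~\ref{appB} shows that $V=\int r^2\cV\,dr$, with
\be\label{calV}
\cV=\frac{\Lambda\mu}2\bar e^2+\frac{\ell B}2\bar b^2
+\frac A2\Big(\frac\mu\Lambda X^2-y^2\Big)+\frac{\Phi^2\varphi^2}{2U}
+H\zeta\Big(By-\frac{A\Phi\varphi}{2U}\Big)+\frac32C\zeta^2 .
\ee

\subsection{Even sector: the kinetic energy}

For an even tensor $p$, write
\be\label{Kcomp}
K_{\rho\rho}=aY,\quad K_{\rho I}=cY_I,\quad
K_{IJ}=r^2\big(\tfrac12k\,\Omega_{IJ}Y+SY_{IJ}\big),\quad
J_\rho=JY,\quad J_I=jY_I .
\ee
By Appendix~\ref{appC}, adding $p_\tau$ to $p$ changes $k-Hc$ by $-U\tau$.
Given $p$ with $\Sigma(p)=0$, we therefore choose $\tau=(k-Hc)/U$. The tensor
$\bar p=p+p_\tau$ then has $k=Hc$.

From now on $c,j,S$ denote the components of $\bar p$. Define
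\be
\varpi=j+\tfrac12\mu S,\qquad P=Uc+H\varpi .
\ee
The functions $(P,\varpi,S)$ are free, and they determine $\bar p$ locally.
They also determine $\tau$, and hence $p$, because
$\Sigma(\bar p)=-\frac32C\tau$ by \eqref{Sigtau}. Appendix~\ref{appC} gives
\begin{align}
-\tfrac32C\tau&=\dr P+HP+\tfrac12AHc-A\varpi+\ell j,\label{tau}\\
T(p)&=\int r^2\cT dr,\qquad
\cT=\frac{\Lambda\mu}2S^2+\frac{2\ell}Bj^2+\frac{2P^2}A-2cP+\frac32C\tau^2,
\label{calT}\\
\langle p,u\rangle&=\int\frac{r^2dr}N\,\big(2P\zeta+2\varpi y+\mu SX\big)
\qquad\text{when }\cC(u)=0 .\label{pair}
\end{align}
For $L=0$ these formulas hold with $\ell=S=P=0$, as explained in
Appendix~\ref{appC}.

\subsection{Even sector: equations of motion}

Insert into \eqref{weak} test fields built from compactly supported free
functions. With functional derivatives taken in the measure $r^2dr$, this
gives
\be\label{ham}
\frac1N\big(2\dot P,\,2\dot\varpi,\,\mu\dot S\big)
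=-\frac{\delta V}{\delta(\zeta,y,X)},\qquad
\frac1N\big(2\dot\zeta,\,2\dot y,\,\mu\dot X\big)
=\frac{\delta T}{\delta(P,\varpi,S)} .
\ee
Only the pairs $(y,\varpi)$ and $(\zeta,P)$ occur for $L=1$, and only
$(y,\varpi)$ for $L=0$. All integrations by parts so far involved a compactly
supported factor. The local equations \eqref{ham} therefore hold for every
smooth solution, whatever its behavior at the horizon. They imply
\be\label{flux}
\partial_t\big[r^2(\cV+\cT)\big]=\cF',\qquad
\cF=-r^2N\big[(\mu\bar e+B\bar b)\dot y+\mu\bar e\dot X+2\tau\dot P\big].
\ee
For $L=0$ we have instead $\dot y=N\hat A\tau$ and
$\cF=r^2f\tau\,\partial\cV/\partial\zeta$.

Define the triples $\bm x=N(\zeta,\bar b,\bar e)$ and
$\bm z=N(\tau,-2j/B,-S)$, and the matrix
\be
\sM=\begin{pmatrix}\hat A-\ell&-\ell&0\\ \ell&\ell&-\Lambda\\
-\frac32C&-\frac12B(\hat A-\ell)&-\frac12\mu\hat A\end{pmatrix}.
\ee
Equations \eqref{solved} and \eqref{tau}, with the equations for
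$\dot P,\dot y,\dot X$ in \eqref{ham}, take the form
\begin{align}
(\ds y,\ \ds X,\ \dot P)&=\sM\bm x-\frac fr\Big(\frac{\Phi\varphi}U,\ 0,\
By-\frac{A\Phi\varphi}{2U}\Big),\label{Mx}\\
(\dot y,\ \dot X,\ \ds P)&=\sM\bm z+\frac{fP}{rU}\big(2,\ 0,\ -2U-A\big).
\label{Mz}
\end{align}
For $L=1$ one deletes the second row and the third column of $\sM$. For $L=0$
one keeps only the entry $\hat A$. For $L\geq1$ the matrix is invertible on
$r\geq1$, because
\be\label{Mpos}
-\big[(\mu x_3+Bx_2)(\sM\bm x)_1+\mu x_3(\sM\bm x)_2+2x_1(\sM\bm x)_3\big]
=3Cx_1^2+\ell Bx_2^2+\Lambda\mu x_3^2 .
\ee

Suppose now that $\kappa^2>s$, so that $1/A$ is smooth on $r\geq1$. Let
$\Psi=(y,X,P)$. Write $\simeq$ for equality up to $f$ times a linear
combination of $\Psi,\dot\Psi,\ds\Psi$ with coefficients smooth on $r\geq1$.
The three remaining equations in \eqref{ham} are
\be
\dot x_1\simeq\ds z_1,\qquad \dot z_2\simeq\ds x_2,\qquad
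\dot z_3\simeq\ds x_3 .
\ee
By \eqref{Mx} and \eqref{Mz},
$\sM(\dot{\bm z}-\ds\bm x)\simeq(\Box y,\Box X,0)$, where
$\Box=\partial_t^2-\ds^2$. The third row then gives
$\dot z_1\simeq\ds x_1$, so that $\Box y\simeq\Box X\simeq0$. Likewise
$\sM(\dot{\bm x}-\ds\bm z)\simeq(0,0,\Box P)$. Its first two rows give
$\dot x_i\simeq\ds z_i$ for $i=2,3$, so that $\Box P\simeq0$. The same
argument works for $L=1$. For $L=0$ the equation for $\dot\varpi$ is
$\dot z_1\simeq\ds x_1$. Thus the even sector obeys three, two or one coupled
wave equations,
\be\label{wave}
\ddot\Psi-\ds^2\Psi\simeq0 .
\ee

\section{Stability and instability of the odd sector}\label{odd}

\subsection{Stability for $\kappa^2\geq s$}\label{oddstab}

Here $A>0$ for $r>1$, so the energy \eqref{Eodd} is positive definite.
Consider a mode with $\sigma\equiv-i\omega$ and ${\rm Re}\,\sigma\geq0$. The
scalars $G$ and $Q$ equal $e^{\sigma t}f^\sigma$ times smooth functions of
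$r$.

If ${\rm Re}\,\sigma>0$, the flux in \eqref{Eodd} vanishes at both ends. Then
${\rm Re}\,\sigma\int{\cal E}dr=0$, and so $G=Q=0$. If $\sigma=0$, the
equations \eqref{GQ} decouple. Multiplying them by $G^*$ and $Q^*$ and
integrating gives the same conclusion.

If $\omega$ is real and nonzero, the flux does not depend on $r$, and it
vanishes at infinity. At the horizon it equals
$2\omega^2(a_1|G|^2+a_2|Q|^2)$. Hence $\Psi=(G,Q)$ and $\ds\Psi$ tend to zero
there. The system \eqref{GQ} has the form \eqref{wave}, so near the horizon
\be\label{gronwall}
|\ds{\cal N}|\leq{\rm const}\cdot f\,{\cal N},\qquad
{\cal N}=|\ds\Psi|^2+\omega^2|\Psi|^2 .
\ee
Since $f\,dr_\star=dr$ is integrable at the horizon, Gronwall's inequality
gives $\Psi\equiv0$. In all three cases \eqref{w} then gives $u_{\mu\nu}=0$.

\subsection{Growing modes for $\kappa^2<s$}\label{unstable}

Now $A<0$ near the horizon, and the constant in \eqref{Gamma} is
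$\Gamma^2=\max[-fA/(Br^2)]$. Take $L\geq2$ and time dependence
$e^{\sigma t}$ with $\sigma>0$. In terms of $\psi_1=\sqrt{a_1}\,G$ and
$\psi_2=\sqrt{a_2}\,Q$, the system \eqref{GQ} becomes
\be
(\sigma^2+{\sf H}_1)\psi_1=\sigma\Theta\psi_2,\qquad
(\sigma^2+{\sf H}_2)\psi_2=-\sigma\Theta\psi_1,\qquad
\Theta=\frac{f\vartheta'}{\sqrt{a_1a_2}},
\ee
where
\be
{\sf H}_i=-a_i^{-1/2}\ds\,a_i\,\ds\,a_i^{-1/2}+{\sf V}_i,\qquad
{\sf V}_1=\mu\frac{fA}{Br^2}+fA,\qquad {\sf V}_2=f(m+B).
\ee
Each ${\sf H}_i$ is a Schr\"odinger operator on $L^2(dr_\star)$. Its
potential is bounded, and tends to $0$ at the horizon and to $\kappa^2$ at
infinity. The function $\Theta$ tends to zero at both ends. The first term of
${\sf H}_i$ is a nonnegative operator, so ${\sf H}_2\geq0$ and
${\sf H}_1\geq-\mu\Gamma^2-s$.

Eliminating $\psi_2$ leaves ${\sf O}_\sigma\psi_1=0$, where
\be
{\sf O}_\sigma=\sigma^2+{\sf H}_1
+\sigma^2\Theta(\sigma^2+{\sf H}_2)^{-1}\Theta,\qquad
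\sigma^2+{\sf H}_1\leq{\sf O}_\sigma\leq\sigma^2+{\sf H}_1+\Theta^2 .
\ee
This self-adjoint operator has a fixed domain and depends continuously on
$\sigma>0$ by bounded perturbations. The bottom $\lambda_0(\sigma)$ of its
spectrum is therefore continuous. The lower bound on ${\sf O}_\sigma$ has two
consequences. By the min-max principle, the essential spectrum lies in
$[\sigma^2,\infty)$. Also, $\lambda_0>0$ when $\sigma^2>\mu\Gamma^2+s$.

Fix $0<\delta<\Gamma^2/2$. Choose a normalized test function, independent of
$L$, with compact support in the region $fA/(Br^2)<-\Gamma^2+\delta$. As
$\mu\to\infty$ we have $a_1\to Br^4$ in $C^2$ and $\Theta=O(\mu^{-1/2})$ on
this support. The upper bound on ${\sf O}_\sigma$ gives
\be
\lambda_0(\sigma)\leq\sigma^2-\mu(\Gamma^2-\delta)+O(1),
\ee
uniformly in $\sigma$. For large $L$, the function $\lambda_0$ thus has a
largest zero $\sigma_L$, and
\be
\mu(\Gamma^2-2\delta)<\sigma_L^2\leq\mu\Gamma^2+s .
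\ee
Since $\delta$ is arbitrary, $\sigma_L/L\to\Gamma$. At $\sigma=\sigma_L$, zero
lies below the essential spectrum and is an eigenvalue. We obtain a nonzero
square-integrable solution $(\psi_1,\psi_2)$.

It remains to check the boundary conditions. At infinity the system tends to
$\ds^2\psi_i=(\sigma^2+\kappa^2)\psi_i$, so a square-integrable solution
decays exponentially with its derivatives. At $r=1$ the system has a regular
singular point, with exponents $\pm\sigma$, each occurring twice. Square
integrability selects the larger exponent. Hence $e^{-\sigma v}G$ and
$e^{-\sigma v}Q$ are analytic in $r$ at the horizon. Equation \eqref{w}
expresses $w_a$ through $dG$ and the Hodge dual of $dQ$ in the $(t,r)$ plane,
so $w_a$ is also regular on the future horizon. This proves III.

\section{Stability of the even sector}\label{even}

\subsection{The potential energy is positive for $L\geq1$}

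The density \eqref{calV} need not be positive, so we add the total derivative
\be\label{Sdef}
\frac1{r^2}\Big(\frac{r^3f\theta B}{\Lambda}X^2\Big)'
=\frac\theta\Lambda\big[B+f\theta(A+B)\big]X^2
+H\theta BX(\zeta+\bar b-r^2\bar e).
\ee
Here we used \eqref{solved} and $(r^2\theta B)'=\theta^2r(A+B)$. For $L=1$
nothing is added, and all terms with $X$ or $\bar e$ below are absent.

The new term in $\zeta X$ turns $H\zeta By$ into $H\zeta B\varphi$. Completing
the squares in $\bar b$ and $\bar e$ subtracts
\be
\frac{2f\theta^2B}{\Lambda}\Big(1+\frac Bm\Big)X^2
=\frac{f\theta(1+\theta)B}{\Lambda}X^2 .
\ee
This leaves $\theta\Lambda^{-1}(B/r+f\theta A)X^2$ from the first term of
\eqref{Sdef}.

Next, $Br^2\geq1$ implies $\theta\leq\mu/\Lambda<1$. Therefore
\be
\frac\mu\Lambda X^2-y^2\geq\theta X^2-(\varphi-\theta X)^2
\geq-\frac{\varphi^2}{1-\theta}=-\frac{\Phi}{2B}\varphi^2 .
\ee
The sum of $\cV$ and \eqref{Sdef} is thus at least
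\be\label{squares}
\frac{\Lambda\mu}2\Big(\bar e-\frac{H\theta Br^2}{\Lambda\mu}X\Big)^2
+\frac{\ell B}2\Big(\bar b+\frac{H\theta}{\ell}X\Big)^2
+\frac{\theta B}{\Lambda r}X^2
+k_1\varphi^2+k_2\varphi\zeta+\frac32C\zeta^2,
\ee
where
\be
k_1=\frac{\Phi(2B\Phi-AU)}{4BU},\qquad k_2=\frac{H(2BU-A\Phi)}{2U}.
\ee

It remains to bound the discriminant of the last three terms. We have
$2B-A=\kappa^2+2s\epsilon\geq3\epsilon$, $m\geq0$ and $U\leq\Phi$. Hence
\be
0\leq2BU-A\Phi=(2B-A)m+6B\epsilon\leq\min\big\{2BU,\ (2B-A)\Phi\big\},\qquad
2B\Phi-AU\geq(2B-A)\Phi .
\ee
Bound one factor of $2BU-A\Phi$ in $k_2^2$ by each entry of the minimum. With
$\Phi\geq2B$ and \eqref{elem}, this gives
\be
\frac{k_2^2}{6Ck_1}\leq\frac{H^2B^2}{3C\Phi}\leq\frac{H^2B}{6C}
\leq\frac4{27}<1 .
\ee
So \eqref{squares} is a positive definite form in
$(\bar e,\bar b,X,\varphi,\zeta)$ at every $r\geq1$.

\subsection{The potential energy is positive for $L=0$}

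In this case
\be\label{V0}
\cV=\frac{\Phi^2-AU}{2U}\,y^2+\frac{H(2BU-A\Phi)}{2U}\,y\zeta
+\frac32C\zeta^2 .
\ee
By \eqref{UPhi}, $AU\leq\frac14\Phi^2$. Moreover
$2BU-A\Phi=\Phi(U-A)+2U/r^2$, with $|U-A|=|3r^{-3}-2r^{-2}|\leq1$ and
$U\leq\Phi$. Hence $|2BU-A\Phi|\leq3\Phi$. Since
$H^2\leq\frac{16}{27}<\frac{19}{27}\leq CU$, we get
\be
H^2(2BU-A\Phi)^2\leq9H^2\Phi^2<9CU\Phi^2\leq12CU(\Phi^2-AU).
\ee
This is the condition for \eqref{V0} to be positive definite. Together with
\eqref{Tpos} and \eqref{Eodd}, it completes the proof that $E$ is positive
definite in every sector.

\subsection{Modes and quasi-bound states}

The static-frame components of a regular mode can diverge at $r=1$, so
boundary terms need care. Let ${\rm Re}\,\sigma\geq0$, where
$\sigma=-i\omega$. When ${\rm Re}\,\sigma=0$, assume also that $\kappa^2>s$.

\emph{Behavior at the horizon.} Let ${\cal O}_k$ be the set of functions
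$e^{\sigma t}f^\sigma N^{-k}\times(\text{a smooth function of }r)$. The static
frame is $N^{-1}\partial_v$, $N^{-1}\partial_v+N\partial_r$ in ingoing
coordinates. A component of $u_{\mu\nu}$ with $k$ indices along this frame
therefore lies in ${\cal O}_k$. The operators $\dr$ and $N^{-1}\partial_t$
raise $k$ by one, and multiplication by $H$ lowers it by one. The definitions
of Sec.~\ref{RWZ} and Eq.~\eqref{Pdirect} then give
\be
y,\ X,\ \bm x,\ \bm z\in{\cal O}_0,\qquad P\in{\cal O}_2 .
\ee
For $L=0$ only $y$, $x_1$ and $z_1$ occur.

In fact $P\in{\cal O}_0$. If $\sigma\neq0$, this follows from the last
component of \eqref{Mx}. If $\sigma=0$, a pole $P\sim1/f$ would contradict the
last component of \eqref{Mz}. For $\sigma=0$ we also have $\ds\Psi=O(f)$, so
\eqref{Mx} and \eqref{Mz} give $\bm x,\bm z=O(f)$.

\emph{Sign of the energy.} Let ${\rm Re}\,\sigma>0$ or $\sigma=0$. The
estimates above and $A\geq\kappa^2f$ show that the integrals
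$V=\int r^2\cV dr$ and $T=\int r^2\cT dr$ converge absolutely. The term
\eqref{Sdef} integrates to zero. Hence $V\geq0$, with equality only if
$u_{ij}=0$.

For $T$, multiply $(P,\varpi,S)$ by $\chi_0(r_\star/n)$, where $\chi_0$ is a
smooth compactly supported function equal to $1$ near $0$. This defines
compactly supported tensors $p_n$ with $\Sigma(p_n)=0$. Only $P$ is
differentiated in \eqref{calT}. Derivatives of the cutoff therefore change
$\tau$ by a term whose squared norm is at most
\be
\frac{\rm const}{n^2}\int r^2|P|^2\,\chi_0'(r_\star/n)^2\,dr_\star=O(1/n).
\ee
So $T(p_n)\to T$, and $T\geq0$ by \eqref{Tpos}. If $T=0$, then \eqref{Tpos}
shows that $\xi_n$ and $p_n+p_{\xi_n}$ tend to zero locally in $L^2$. Thus
$p_n\to0$ as distributions, and $p=0$.

Finally, $u_{ij}=0$ and $p=0$ imply $n_i=0$ and, by \eqref{weak}, $p_\nu=0$.
Equation \eqref{Sigtau} then gives $\nu=0$. A mode must therefore have
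$T+V>0$.

\emph{Growing modes.} If ${\rm Re}\,\sigma>0$, the flux in \eqref{flux} is
$O(f^{2{\rm Re}\,\sigma})$ at the horizon and vanishes at infinity.
Integration gives ${\rm Re}\,\sigma\,(T+V)=0$, a contradiction. This completes
the proof of I.

\emph{Static modes.} If $\sigma=0$, Eq.~\eqref{ham} says that the functional
derivatives of $V$ and $T$ vanish. Multiply them by the conjugate fields and
integrate. The boundary terms at $r=1$ are products of a component of $\Psi$
with a quantity that is $O(f)$. Hence $V=T=0$, again a contradiction.

\emph{Real frequencies.} Let $\omega$ be real and nonzero. By \eqref{flux},
$\cF$ is constant in $r$, and it vanishes at infinity. Since
$\Psi\in{\cal O}_0$, we have $\ds\Psi=\dot\Psi+O(f)$. Equations \eqref{Mx} and
\eqref{Mz} then give $\bm z=\bm x+O(f)$. By \eqref{Mpos}, or directly for
$L=0$,
\be
0=\lim_{r\to1}\cF=\lim_{r\to1}
\big(3C|x_1|^2+\ell B|x_2|^2+\Lambda\mu|x_3|^2\big).
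\ee
So $\bm x$ and $\bm z$ tend to zero at the horizon, and so do $\dot\Psi$,
$\Psi$ and $\ds\Psi$. Equation \eqref{wave} and the argument \eqref{gronwall}
give $\Psi\equiv0$. Then $\bm x=\bm z=0$, and the perturbation vanishes. With
Sec.~\ref{oddstab}, this proves that every mode has ${\rm Im}\,\omega<0$.

\subsection{A bound valid for all times}

Let $\kappa^2>s$, and consider a smooth solution with one value of $L$ and
compactly supported data. Equations \eqref{GQ} and \eqref{wave} propagate at
unit speed in $r_\star$. The support therefore stays compact at each time, and
$E$ is conserved. Since $T\geq0$, we have $V\leq E$.

The forms \eqref{squares} and \eqref{V0} are uniformly positive definite on
each interval $1\leq r\leq R$, and so is the odd-parity part of \eqref{V}.
Using \eqref{newvar}, we conclude that
\be\label{bound}
\sup_t\int_1^Rdr\oint d\Omega\,\big(|u_{IJ}|^2+|u_{\rho I}|^2+h^2\big)
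\leq c(L,R,\kappa,\eta)\,E .
\ee
The interval includes the horizon. The remaining spatial component
$u_{\rho\rho}$ is fixed by the constraint in terms of these quantities and
$\dr h$. This completes the proof of II.

\section{Conclusions}

The Schwarzschild solution of torsion bigravity has no growing mode exactly
when $\kappa r_h\geq\sqrt{1+\eta}$. Above this value all quasi-bound states
are damped, as the examples of \cite{N22} suggested, and the spherical case no
longer needs a numerical check. The massive field has positive energy
throughout this range, including where the Weyl term is as large as the mass
term.

Below the threshold, the odd-parity equations remain regular, but the squared
angular speed $A/B$ of the field $G$ is negative near the horizon. The
resulting growth rates are unbounded in $L$, which is an instability of
Hadamard type. It differs from the Gregory-Laflamme instability of bimetric
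gravity, which is spherical and has a finite rate. The limit
$\kappa^{-1}\lesssim6$~km that \cite{N21} deduced for a $2M_\odot$ black hole
is thus required by stability itself.

We have not obtained decay rates, and the constant in \eqref{bound} depends on
$L$. Rotating black holes and nonlinear stability are not treated here.

\appendix

\section{Second variation of the spatial curvature}\label{appA}

The background is a stationary point of the action. The quadratic action
therefore does not depend on how the metric is parametrized beyond first
order. Write the slice metric as
$e^{2\alpha}d\rho^2+q_{IJ}(dx^I+\beta^Id\rho)(dx^J+\beta^Jd\rho)$, and let
$\cH=H+h$ be the exact mean curvature of the spheres. With $N(\rho)$ held
fixed, the Gauss-Codazzi relation gives
\be
\int\!\sqrt\gamma\,NR=\int d\rho\,d^2x\sqrt q\,
\Big[Ne^\alpha\big(R_q+\tfrac12\cH^2-|\Xi|^2\big)+2\cH\,\dr N\Big].
\ee
The bracket equals
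\be
(NH+2\dr N)e^\alpha\cH
+Ne^\alpha\big(R_q-\tfrac12H^2+\tfrac12h^2-|\Xi|^2\big)
-2(e^\alpha-1)(H+h)\dr N .
\ee
We have $\sqrt q\,e^\alpha\cH=\dr\sqrt q-\partial_I(\sqrt q\beta^I)$ and
$\dr(NH+2\dr N)=-\frac12NH^2$. After an integration by parts, the first term
can thus be replaced by $\frac12NH^2$. Since $H\dr N=N\epsilon$ and
$\frac12H^2+2\epsilon=2/r^2$, the bracket becomes, to second order,
\be
NR_q+N\big(\alpha\,\delta R_q+\tfrac12h^2-|\Xi|^2\big)-2\alpha h\,\dr N .
\ee
The first term does not vary, by the Gauss-Bonnet theorem. Reversing the sign
of the rest and adding one quarter of the spatial part of \eqref{mass} gives
\eqref{V}.

Equation \eqref{Cons} is $Z^{ij}u_{ij}=2A\alpha+2B\chi$ plus the linearization
of
\be
R=R_q-2e^{-\alpha}(\dr-\beta^I\partial_I)\cH-\tfrac32\cH^2-|\Xi|^2
-2e^{-\alpha}\Delta_qe^\alpha .
\ee

\section{Reduction of the even potential energy}\label{appB}

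For one harmonic, the integrand of \eqref{V} in the measure $r^2dr$ is
\be
\frac{\Lambda\mu}2e^2+\frac{\ell B}2b^2
+\frac A2\Big(\frac\mu\Lambda X^2-\chi^2\Big)-\frac12h^2
+\alpha\,(2N'h-\Phi\chi-mX).
\ee
With \eqref{newvar}, the last term is
$(\dr\zeta+\bar\alpha)[(2N'U-\Phi H)\zeta-\Phi\varphi]$. Integration by parts
replaces its $\dr\zeta$ part by
\be
-\frac{(U-2rf\Phi)'}{2r^2}\,\zeta^2+\frac{(r^2N\Phi\varphi)'}{r^2}\,\zeta .
\ee
Use $\Phi\varphi=\Phi y+mX$, $(r^2\Phi)'=2r(A+B)$ and \eqref{solved} to get
\be
\frac{(r^2N\Phi\varphi)'}{r^2}=N'\Phi\varphi+H(A+B)y+(A\Phi-2\ell B)\zeta
+\Phi H\bar\alpha-2\ell B\bar b-\mu\ell\bar e .
\ee
The terms in $\zeta\bar b$ and $\zeta\bar e$ cancel those that come from $b^2$
and $e^2$. The terms in $y\zeta$ add up to $HBy\zeta$. By the first equation
of \eqref{solved}, the terms that contain $\bar\alpha$ or $N'\Phi\varphi$ add
up to
\be
\epsilon A\zeta^2-\bar\alpha\Phi\varphi
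=\epsilon A\zeta^2+\frac{\Phi^2\varphi^2-HA\Phi\varphi\zeta}{2U}.
\ee
The total coefficient of $\zeta^2$ is
\be\label{coef}
\tfrac12m\ell-\tfrac12U^2-\tfrac12AH^2+\epsilon A+A\Phi
-\frac{U'}{2r^2}+\frac{(rf\Phi)'}{r^2},
\ee
where
\be
-\frac{U'}{2r^2}=\epsilon\big(m+\tfrac92\epsilon+A-B\big),\qquad
\frac{(rf\Phi)'}{r^2}=\frac{2A-m}{r^2}+2\epsilon(m-A+B).
\ee
All terms with $m$ cancel in \eqref{coef}. What remains is
$2AB-\frac12A^2+\epsilon(B-A)=\frac32C$, which proves \eqref{calV}.

\section{Reduction of the even kinetic energy}\label{appC}

For a general tensor \eqref{Kcomp},
\begin{gather}
J=-\dr k-\tfrac12Hk+Ha-\ell c,\qquad
j=\dr c+Hc-a-\tfrac12k-\tfrac12\mu S,\label{Jj}\\
\Sigma=Aa+Bk-\dr J-HJ+\ell j,\qquad
\oint K_{ij}p^{ij}d\Omega=\tfrac12\Lambda\mu S^2-\tfrac12k^2-2ak+2\ell c^2 .
\end{gather}
The components of $p_\tau$ are
\be
k=H\dr\tau-(A+\ell+\epsilon)\tau,\qquad c=\dr\tau-\tfrac12H\tau,\qquad
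S=\tau/r^2,\qquad J=A\dr\tau,\qquad j=B\tau .
\ee
They satisfy $k-Hc=-U\tau$, because $U=A+\ell+\dr H$.

For $\bar p$, which has $k=Hc$, Eq.~\eqref{Jj} gives
\be
a=\dr c+\tfrac12Hc-\varpi,\qquad J=-(U-A)c-H\varpi=Ac-P .
\ee
Substitution in $\Sigma$, with $\dr A=H(B-A)$, yields \eqref{tau}. In
$T(\bar p)$, an integration by parts replaces $-2Hc\,\dr c$ by $2c^2/r^2$. The
terms $-\frac12k^2-2ak+2\ell c^2$ then become $-2cJ$, and
$2J^2/A-2cJ=2P^2/A-2cP$. By \eqref{Sig} and \eqref{Sigtau},
$T(p)=T(\bar p)+\frac32\int r^2C\tau^2dr$. This proves \eqref{calT}.

If $\cC(u)=0$, then
\be
\langle p,u\rangle=\langle\bar p,u\rangle
=\int r^2d\rho\,\big[2c(\ell b-H\alpha)-(2a+k)\chi+\mu SX\big].
\ee
Insert $\ell b-H\alpha=h-\dr\chi$ and integrate by parts. The bracket becomes
$2ch+2\varpi\chi+\mu SX$, and \eqref{newvar} gives \eqref{pair}.

Let $c_0,J_0,k_0$ be the components of the original tensor $p$. Then
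$P=Ac-J$ can be written as
\be\label{Pdirect}
P=Ac_0-J_0-\tfrac12AH\tau=\hat Ac_0-J_0-\frac{AHk_0}{2U}.
\ee

For $L=0$ the tensor does not contain $c_0$. We may choose this function
freely and define $j$ by \eqref{Jj}. All the identities above then remain true
with $\ell=S=0$. We choose $c_0$ so that \eqref{Pdirect} vanishes. Since
$J_0=-\frac12An_\rho$ and $A/\hat A$ is smooth on $r\geq1$, a mode has
$c_0\in{\cal O}_2$, just as for $L\geq1$.

\begin{thebibliography}{99}
\bibitem{DN} T.~Damour and V.~Nikiforova, Spherically symmetric solutions in
torsion bigravity, arXiv:1906.11859.
\bibitem{NRR} V.~Nikiforova, S.~Randjbar-Daemi and V.~Rubakov, Infrared
modified gravity with dynamical torsion, arXiv:0905.3732.
\bibitem{N22} V.~Nikiforova, Perturbations of a Schwarzschild black hole in
torsion bigravity, arXiv:2201.02259.
\bibitem{N21} V.~Nikiforova, Phys. Rev. D {\bf 104}, 024032 (2021),
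arXiv:2103.11156.
\bibitem{Spindel} Ph.~Spindel, Comment on ``Spherically symmetric
perturbations of a Schwarzschild black hole in torsion bigravity'',
arXiv:2107.04490.
\bibitem{ND} V.~Nikiforova and T.~Damour, Black holes in torsion bigravity,
arXiv:2007.08606.
\bibitem{GL} R.~Gregory and R.~Laflamme, Phys. Rev. Lett. {\bf 70}, 2837
(1993).
\bibitem{BF} E.~Babichev and A.~Fabbri, Class. Quantum Grav. {\bf 30}, 152001
(2013).
\bibitem{BCP} R.~Brito, V.~Cardoso and P.~Pani, Phys. Rev. D {\bf 88}, 023514
(2013), arXiv:1304.6725.
\bibitem{Moncrief} V.~Moncrief, Ann. Phys. (N.Y.) {\bf 88}, 323 (1974).
\bibitem{HW} S.~Hollands and R.~M.~Wald, Stability of black holes and black
branes, arXiv:1201.0463.
\bibitem{PW} K.~Prabhu and R.~M.~Wald, Black hole instabilities and
exponential growth, arXiv:1501.02522.
\bibitem{Goh} B.~S.~Goh, SIAM J. Control {\bf 4}, 309 (1966).
\bibitem{IK} A.~Ishibashi and H.~Kodama, Prog. Theor. Phys. {\bf 110}, 901
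(2003).
\bibitem{RW} T.~Regge and J.~A.~Wheeler, Phys. Rev. {\bf 108}, 1063 (1957).
\bibitem{Zerilli} F.~J.~Zerilli, Phys. Rev. Lett. {\bf 24}, 737 (1970).
\bibitem{Wald} R.~M.~Wald, J. Math. Phys. {\bf 20}, 1056 (1979).
\bibitem{GS} U.~H.~Gerlach and U.~K.~Sengupta, Phys. Rev. D {\bf 19}, 2268
(1979).
\end{thebibliography}

\end{document}
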